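\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[totalwidth=17cm,totalheight=24cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\al{\alpha}
\def\ga{\gamma}
\def\Ga{\Gamma}
\def\de{\delta}
\def\eps{\epsilon}
\def\La{\Lambda}
\def\tm{\tau_{mod}}
\def\sm{\sigma_{mod}}
\def\geo{\partial_\infty}
\def\Flagt{\operatorname{Flag}(\tau_{mod})}
\def\gap{\operatorname{gap}}
\def\Ad{\operatorname{Ad}}
\def\GG{\mathcal G}
\def\CC{\mathcal C}
\def\uu{\mathfrak u}

\title{Pointwise characterizations of Anosov representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
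\maketitle

\begin{abstract}
\noindent
We show that the Anosov property can be verified on one geodesic at a time. A representation of a finitely generated group into a semisimple Lie group is Anosov if and only if the two ends of every complete geodesic in the group converge to antipodal flags. Word hyperbolicity, discreteness, regularity, continuity of the boundary map and uniformity of constants all follow. The Morse and expansion conditions of Kapovich, Leeb and Porti admit pointwise versions as well. These results come from a trichotomy: a non-Anosov representation has a non-proximal periodic geodesic, a tangency between two Morse rays, or a Cantor set of geodesics whose generic member fails the pointwise conditions. For a class of flag manifolds which includes the full ones, convergence along subsequences suffices. We also prove that a regular subgroup with conical limit set is Anosov, without assuming antipodality.
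\end{abstract}

\tableofcontents

\section{Introduction}

This paper asks how little one has to check in order to know that a representation is Anosov, in the sense of Labourie \cite{L} and Guichard--Wienhard \cite{GW}.

Let $X=G/K$ be a symmetric space of noncompact type, where $G$ is the identity component of its isometry group. Let $\tm$ be a face of the model chamber $\sm$ which is invariant under the opposition involution $\iota$, and let $\Flagt$ be the associated flag manifold. The Equivalence Theorem of Kapovich, Leeb and Porti \cite{KLP14,KLP17} says that five properties of a non-elementary $\tm$-regular discrete subgroup of $G$ coincide:

(i) antipodal with conical limit set (RCA),

(ii) antipodal and expanding at the limit set,

(iii) asymptotically embedded,

(iv) Morse,

(v) Anosov.

\noindent
Each of (iii)--(v) includes word hyperbolicity, together with either a continuous boundary map or constants valid for all geodesics at once.

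The later characterizations known to us retain such global hypotheses. Kapovich--Leeb--Porti \cite{KLP18} and Bochi--Potrie--Sambarino \cite{BPS} dispense with hyperbolicity, but require a uniform linear lower bound for singular value gaps. Gu\'eritaud--Guichard--Kassel--Wienhard \cite[Thm.~1.3(2)]{GGKW} and Tsouvalas \cite[Thm.~1.1]{Ts} require no rate, but assume hyperbolicity, regularity and continuous boundary maps. In \cite[Thm.~1.1(3)]{GGKW} the constants may depend on the geodesic ray, under the assumptions of hyperbolicity and a uniform logarithmic lower bound for the gaps. Kassel and Potrie \cite{KP} use a uniform bound for eigenvalue gaps in a hyperbolic group.

We show that these global hypotheses can be removed simultaneously.

\medskip
We now describe the results. Let $\Ga$ be an infinite group with a finite symmetric generating set $S$, and let $\rho:\Ga\to G$ be an arbitrary homomorphism. A {\em line} is a discrete geodesic $q:\Z\to\Ga$ with $q(0)=1$. The lines form a compact space $\GG$, on which the shift $(Tq)(n)=q(1)^{-1}q(n+1)$ acts as a homeomorphism.

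We use three quantities, defined in section~\ref{sec:prelim}. The number $\gap(g)$ is the least value, on the Cartan projection of $g\in G$, of the simple roots which do not vanish on $\tm$. The number $D(g)$ is the displacement of the base point in a Finsler (pseudo-)metric adapted to $\tm$. Finally, $\eps(g,\tau)$ is the smallest factor by which $g$ stretches a tangent vector at $\tau\in\Flagt$. We call $\rho$ {\em regular} if $\gap(\rho(\ga))\to\infty$ as $\ga\to\infty$ in $\Ga$, and we call $g$ {\em proximal} if $\lim\gap(g^n)/n>0$.

\begin{dfn}[Pointwise conditions]
Let $q$ be a line, and put $g_n=\rho(q(n))$.

(i) $q$ {\em has antipodal ends} if, as $n\to+\infty$, the sequences $(g_n)$ and $(g_{-n})$ flag converge to antipodal simplices in $\Flagt$.

(ii) $q$ is {\em expanding} if there are antipodal simplices $\tau_\pm\in\Flagt$ such that $\eps(g_{\pm n}^{-1},\tau_\pm)\to\infty$ as $n\to+\infty$.

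(iii) $q$ is {\em weakly Morse} if $\sup_{i,j}\gap(g_i^{-1}g_j)=\infty$ and
$$\sup_{m,n\ge0}\ \bigl(D(g_{-m})+D(g_n)-D(g_{-m}^{-1}g_n)\bigr)<\infty .$$
\end{dfn}

These conditions involve no rate and do not compare different lines. Our main result is:

\begin{thm}[Pointwise equivalence]\label{thm:main}
For every homomorphism $\rho:\Ga\to G$ of an infinite finitely generated group, and every word metric, the following are equivalent:

1. Every line is expanding.

2. Every line has antipodal ends.

3. Every line is weakly Morse.

4. $\Ga$ is word hyperbolic and $\rho$ is $\tm$-Anosov.
\end{thm}

The proof also describes the ways in which the Anosov property can fail. Morse paths are introduced in Definition~\ref{dfn:morse}; Morse rays always flag converge.

\begin{thm}[Trichotomy]\label{thm:tri}
If $\rho$ is not $\tm$-Anosov, then at least one of the following exists:

1. A periodic line, $T^pq=q$ with $p\geq1$, such that $\rho(q(p))$ is not proximal.

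2. A {\em tangency}, that is, a line whose two halves are Morse and whose ends are not antipodal.

3. A shift-invariant Cantor set $Y\subset\GG$ in which the weakly Morse lines form a meagre subset.

\noindent
If $\rho$ is regular, then there are no tangencies.
\end{thm}

For Kleinian groups, the first and third cases are exemplified by cusps and ending laminations; see \cite{MW} for other notions of ending data. None of the three cases can be omitted (section~\ref{sec:ex}).

\begin{cor}[Countably many exceptions]\label{cor:count}
A regular representation is $\tm$-Anosov if and only if all elements of infinite order have proximal image and all but countably many lines have antipodal ends.
\end{cor}

One may ask whether convergence along subsequences is enough. Let $\theta$ be the set of simple roots which do not vanish on $\tm$. We call $\tm$ {\em saturated} if every simple root which is conjugate under the Weyl group to an element of $\theta$ belongs to $\theta$. Such sets of roots also appear in the work of Davalo \cite{Da}. The chamber $\sm$ is saturated, as are the type of Lagrangian subspaces and all $\iota$-invariant faces in rank at most two.

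\begin{thm}[Subsequences]\label{thm:sub}
Let $\tm$ be saturated. Then $\rho$ is $\tm$-Anosov if and only if for every line $q$ there are $m_i,n_i\to+\infty$ such that $\rho(q(-m_i))$ and $\rho(q(n_i))$ flag converge to antipodal simplices.
\end{thm}

For saturated types it therefore suffices that the expansion factors at $\tau_\pm$ be unbounded. This is the non-uniform Anosov condition of \cite[\S6.5.2]{KLP14}, without hyperbolicity and without continuity or equivariance of the boundary map. We have not been able to decide whether Theorem~\ref{thm:sub} holds for the remaining face types. All our other results hold for every $\iota$-invariant type.

If $\Ga$ is known to be hyperbolic, then one can work with rays, and no antipodality is needed:

\begin{thm}[Rays]\label{thm:ray}
If $\Ga$ is word hyperbolic, then the following are equivalent:

1. For every geodesic ray $q$ there is $\tau\in\Flagt$ such that $\eps(\rho(q(n))^{-1},\tau)\to\infty$.

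2. Every geodesic ray $q$ satisfies $\liminf\gap(\rho(q(n)))/n>0$.

3. $\rho$ is $\tm$-Anosov.
\end{thm}

Lastly, it is suggested in \cite[\S6.2]{KLP14} that antipodality might be redundant in conditions (i)--(iii). This is false for (iii), see Example~\ref{ex:cusp}. We prove it for (i) and (ii), with no assumption of finite generation, non-elementarity or Zariski density.

\begin{thm}[Antipodality is redundant]\label{thm:rc}
For an infinite $\tm$-regular discrete subgroup of $G$, the following are equivalent: all its limit simplices are conical; it is expanding at its limit set; it is $\tm$-Anosov.
\end{thm}

The main step in the proof of Theorems~\ref{thm:main} and~\ref{thm:tri} is to pass to a minimal closed invariant set of lines which are not uniformly Morse. Baire's theorem gives uniform control on an open part of this set, and minimality gives uniform control on the lines which never visit that part. We then show that the two estimates combine without accumulation of errors. Category arguments leading from pointwise to uniform hyperbolicity are known in dynamics, see Hasselblatt--Pesin--Schmeling \cite{HPS} and compare Bochi--Pesin--Sarig \cite{BPeS}. Theorem~\ref{thm:sub} adapts the ``no bounded orbits'' argument of Sacker--Sell \cite{SS} and Ma\~n\'e \cite{M}. All our proofs end by applying the gap criterion of \cite{KLP18,BPS}, which supplies word hyperbolicity.

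\medskip
{\bf Organization of the paper.}
Section~\ref{sec:prelim} collects estimates for products of isometries. In section~\ref{sec:morse} we study Morse sets of lines and prove the key Proposition~\ref{prop:key}. The theorems are deduced in section~\ref{sec:asym}, and section~\ref{sec:ex} contains examples.

\section{Geometric preliminaries}\label{sec:prelim}

The material in this section is essentially standard; compare \cite{KLP17}, \cite[\S3]{GGKW} and the appendix of \cite{BPS}. We prove the estimates in the form in which we use them.

\subsection{Regularity and flag convergence}

Fix a Cartan decomposition $G=K\exp(\Delta)K$, where $\Delta\subset\mathfrak a$ is the closed euclidean Weyl chamber, and let $\mu:G\to\Delta$ be the Cartan projection. Let $\tau_0$ be the face of type $\tm$ of the ideal boundary of $\Delta$, and $\hat\tau_0$ the simplex opposite to it with respect to the base point. Both lie in $\Flagt$. For $g=k\exp(\mu(g))k'$ we put
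$$\gap(g)=\min_{\al\in\theta}\al(\mu(g)),\qquad g^+=k\tau_0,\qquad g^-=k'^{-1}\hat\tau_0 .$$
Then $\gap(g^{-1})=\gap(g)$ and $g^-=(g^{-1})^+$. If $\gap(g)=0$, the simplices $g^\pm$ depend on the decomposition, and our estimates hold for any choice. A sequence $(g_n)$ {\em flag converges} to $\tau$ if $\gap(g_n)\to\infty$ and $g_n^+\to\tau$.

We give $\Flagt$ a $K$-invariant Riemannian metric and put $\eps(g,\tau)=\|(dg_\tau)^{-1}\|^{-1}$, so that
\begin{equation}\label{eq:chain}
\eps(gh,\tau)\ge\eps(g,h\tau)\,\eps(h,\tau).
\end{equation}
Following \cite{KLP14,KLP17}, $\rho$ is {\em $\tm$-Anosov} if $\Ga$ is word hyperbolic and there is a continuous equivariant map $\beta:\geo\Ga\to\Flagt$, sending distinct points to antipodal simplices, such that $\eps(\rho(q(n))^{-1},\beta(q(\infty)))$ grows at a uniform exponential rate along all geodesic rays $q$ from $1$. We will use the following result.

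\begin{thm}[Gap criterion \cite{KLP18,BPS}]\label{thm:gap}
A homomorphism $\rho:\Ga\to G$ of a finitely generated group is $\tm$-Anosov if and only if there are $c,C>0$ such that $\gap(\rho(\ga))\ge c|\ga|-C$ for all $\ga\in\Ga$.
\end{thm}

\subsection{Finsler distance and transversality}

Let $\uu_\tau$ be the nilradical of the parabolic subalgebra of $\tau\in\Flagt$, and write $\uu=\uu_{\tau_0}$ and $\hat\uu=\uu_{\hat\tau_0}$. The roots of $\uu$ are the positive roots which involve an element of $\theta$. Each of them is at least $\gap(g)$ on $\mu(g)$.

On $\bigwedge^{\dim\uu}\mathfrak g$, the Killing form induces a $G$-invariant symmetric form $B$. Together with the Cartan involution, it induces a $K$-invariant inner product for which $\mathfrak a$ acts by symmetric operators and $|B(v,w)|\le|v||w|$. Let $v_\tau$ be a unit vector spanning the top exterior power of $\uu_\tau$, and let $V$ be the span of all $v_\tau$. We put
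$$d(\tau,\tau')=\min|v_\tau\pm v_{\tau'}|,\qquad [\tau,\tau']=|B(v_\tau,v_{\tau'})| .$$
The metric $d$ induces the topology of $\Flagt$. The function $[\cdot,\cdot]$ is $1$-Lipschitz in each variable. It is positive exactly on antipodal pairs, as one sees by placing the two simplices in a common apartment.

Let $v_0=v_{\tau_0}$. Its weight $\chi$ is the sum of the roots of $\uu$ with multiplicities, and $B(v_{\hat\tau_0},\cdot)=\pm\langle v_0,\cdot\rangle$. The $G$-module $V$ is generated by $v_0$ under $\hat\uu$. Hence $v_0^\perp=\hat\uu V$, and the weights in $v_0^\perp$ arise from $\chi$ by subtracting roots of $\uu$. They include $\chi-\al$ for every $\al\in\theta$, because $\mathfrak g_{-\al}$ does not normalize $\uu$. The two largest singular values of $g$ on $V$ are therefore $\|g\|=e^{\chi(\mu(g))}$ and $e^{-\gap(g)}\|g\|$, and
\begin{equation}\label{eq:svd}
\frac{g}{\|g\|}=P_g+R_g,\qquad P_gw=\pm B(v_{g^-},w)\,v_{g^+},\qquad\|R_g\|=e^{-\gap(g)} .
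\end{equation}
We define the Finsler displacement and the {\em defect} by
$$D(g)=\log\|g\|=\chi(\mu(g)),\qquad\de(g,h)=D(g)+D(h)-D(gh).$$
Since $\chi$ is $\iota$-invariant, $D(g^{-1})=D(g)$.

\begin{lem}[Products]\label{lem:prod}
For all $g,h\in G$:

(a) $0\le\de(g,h)\le2\min(D(g),D(h))$.

(b) $\bigl|e^{-\de(g,h)}-[g^-,h^+]\bigr|\le e^{-\gap(g)}+e^{-\gap(h)}$.

(c) $\gap(gh)\ge\gap(g)+\gap(h)-2\de(g,h)$.

(d) $d((gh)^+,g^+)\le2e^{\de(g,h)-\gap(g)}$ and $d((gh)^-,h^-)\le2e^{\de(g,h)-\gap(h)}$.

(e) $d((gh)^+,g\cdot h^+)\le2e^{2D(g)-\gap(gh)}$.
\end{lem}
\begin{proof}
Part (a) holds because $D$ is symmetric and subadditive. Part (b) follows from \eqref{eq:svd}, since $\|P_gP_h\|=[g^-,h^+]$. Part (c) follows from $\gap(g)=2D(g)-\log\|\wedge^2g\|$ and the submultiplicativity of norms.

By \eqref{eq:svd}, the sine of the angle between $gw$ and the line $\R v_{g^+}$ is at most $e^{-\gap(g)}\|g\|\,|w|/|gw|$. Moreover, $d$ is at most twice the sine of the angle between the corresponding lines. For (d), take $w=hv$, where $v$ is a unit vector with $ghv=\|gh\|v_{(gh)^+}$; the second inequality follows by passing to inverses. For (e), apply the same bound to $gh$ and a unit vector $v$ with $hv=\|h\|v_{h^+}$, noting that $|ghv|\ge\|h\|/\|g\|\ge\|gh\|/\|g\|^2$.
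\end{proof}

\subsection{Expansion at infinity}

\begin{lem}[Expansion versus gap]\label{lem:exp}
(a) For every $\eta>0$ there is $C_\eta$ such that $\eps(g^{-1},\tau)\le C_\eta e^{-\gap(g)}$ whenever $d(\tau,g^+)\ge\eta$.

(b) There is $C_0$ such that for all $g$ and $\tau$,
$$\log\eps(g^{-1},\tau)\le\gap(g)+C_0,\qquad\log\eps(g^{-1},g^+)\ge\gap(g)-C_0 .$$
In particular, if $\eps(g_n^{-1},\tau)\to\infty$, then $(g_n)$ flag converges to $\tau$.
\end{lem}
\begin{proof}
We may assume that $g\in\exp(\Delta)$ and $g^+=\tau_0$. Regard elements $Z\in\mathfrak g$ as vector fields on $\Flagt$. As $g^{-1}$ carries $Z$ to $\Ad(g^{-1})Z$,
\begin{equation}\label{eq:vf}
\eps(g^{-1},\tau)\,|Z(\tau)|\le\mathrm{const}\cdot|\Ad(g^{-1})Z| .
\end{equation}
If all fields in $\uu$ vanish at $\tau$, then $\uu v_\tau=0$ by nilpotency. Thus $v_\tau$ is orthogonal to $\hat\uu V=v_0^\perp$, and $\tau=\tau_0$. By compactness, at each point outside the $\eta$-ball around $\tau_0$, some unit vector $Z\in\uu$ has $|Z(\tau)|$ bounded below in terms of $\eta$. Since $|\Ad(g^{-1})Z|\le e^{-\gap(g)}$, this gives (a).

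Fix unit vectors $Z_\al\in\mathfrak g_{-\al}$ for $\al\in\theta$. They do not vanish on a small closed ball around $\tau_0$. On this ball, the upper bound in (b) follows from \eqref{eq:vf} applied to the $Z_\al$. Outside, it follows from (a). The lower bound holds because $g^{-1}$ acts on $T_{\tau_0}\Flagt\cong\hat\uu$ by $\Ad(g^{-1})$.
\end{proof}

\subsection{Straight sequences}

For $0<c\le1$ put $M(c)=\log(64/c^2)$. We call a sequence $(g_i)$ in $G$ {\em $c$-straight} if $\gap(g_i)\ge M(c)$ and $[g_i^-,g_{i+1}^+]\ge c$ for all $i$. The next lemma is a version of the Morse Lemma for straight sequences \cite[\S7.1]{KLP14} and of the avalanche principle of Goldstein and Schlag \cite{GS}.

\begin{lem}[Straight products]\label{lem:straight}
If $g_1,\dots,g_r$ is $c$-straight and $h=g_1\cdots g_r$, then
$$\gap(h)\ge M(c)+r-1,\qquad d(h^+,g_1^+)\le\frac c4,\qquad d(h^-,g_r^-)\le\frac c4,$$
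and $\de(g_1\cdots g_s,\,g_{s+1}\cdots g_r)\le\log(4/c)$ for $1\le s<r$.
\end{lem}
\begin{proof}
We use induction on $r$, the case $r=1$ being trivial. Let $h_1=g_1\cdots g_s$ and $h_2=g_{s+1}\cdots g_r$. By induction, both have gap at least $M(c)$, and $[h_1^-,h_2^+]\ge c/2$. Lemma~\ref{lem:prod}(b) gives $e^{-\de(h_1,h_2)}\ge c/2-c^2/32\ge c/4$. The other assertions follow from Lemma~\ref{lem:prod}(c,d) for $s=1$ and $s=r-1$, because $M(c)\ge1+2\log(4/c)$ and $(8/c)e^{-M(c)}\le c/4$.
\end{proof}

\section{Morse sets of geodesics}\label{sec:morse}

\subsection{Morse paths}

A {\em path} is a map $q$ from an interval in $\Z$ to $\Ga$ whose steps $q(i)^{-1}q(i+1)$ lie in $S$. For $i\le k\le j$ we write
$$q_{i,j}=\rho(q(i)^{-1}q(j)),\qquad\de_q(i,k,j)=\de(q_{i,k},q_{k,j}).$$
Let $D_S=\max_{s\in S}D(\rho(s))$. Changing one index by $1$ changes $\de_q(i,k,j)$ by at most $2D_S$ and, by Lemma~\ref{lem:prod}(a,c), changes $\gap(q_{i,j})$ by at most $4D_S$. For a line $q$ we put
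$$\de(q)=\sup_{m,n\ge0}\de_q(-m,0,n)\in[0,\infty].$$
This function on $\GG$ has closed sublevel sets and satisfies
\begin{equation}\label{eq:shift}
\de(T^{\pm1}q)\le\de(q)+2D_S .
\end{equation}
A line is weakly Morse if and only if $\de(q)<\infty$ and the numbers $\gap(q_{i,j})$ are unbounded.

\begin{lem}\label{lem:ends}
Suppose that both halves of a line $q$ flag converge. Then $q$ is weakly Morse if and only if the two limits are antipodal.
\end{lem}
\begin{proof}
Let $\tau_\pm$ be the limits. The gaps are unbounded. By Lemma~\ref{lem:prod}(b), $e^{-\de_q(-m,0,n)}\to[\tau_-,\tau_+]$ as $m,n\to\infty$. By Lemma~\ref{lem:prod}(a), the defect stays bounded when $\min(m,n)$ does.
\end{proof}

The following is a numerical substitute for the Morse property of \cite{KLP14}.

\begin{dfn}[Morse]\label{dfn:morse}
Let $E\ge1$. A path $q$ is {\em $E$-Morse} if
$$\de_q(i,k,j)\le E\qquad\text{and}\qquad\gap(q_{i,j})\ge\frac{j-i}E-E$$
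for all $i\le k\le j$ in its domain. It is {\em Morse} if it is $E$-Morse for some $E$. A closed $T$-invariant subset $Y\subset\GG$ is {\em Morse} if all its lines are $E$-Morse for the same $E$.
\end{dfn}

The empty set is Morse. Morse rays flag converge, because by Lemma~\ref{lem:prod}(d) the distances $d(q_{0,n}^+,q_{0,n+1}^+)$ decay exponentially.

\begin{lem}[Local-to-global]\label{lem:loc}
For every $E$ there are $R$ and $E'$ such that a path is $E'$-Morse if all its subpaths of length at most $R$ are $E$-Morse.
\end{lem}
\begin{proof}
Let $c=e^{-E}/2$, choose an integer $L$ with $L/E-E\ge M(c)$, and put $R=2L$. By Lemma~\ref{lem:prod}(b), consecutive blocks $q_{t,t+L},q_{t+L,t+2L},\dots$ form a $c$-straight sequence. Given $i\le k\le j$, cut the path at the times in $k+L\Z$ and discard fewer than $L$ steps at each end of $[i,j]$. Lemma~\ref{lem:straight} gives both estimates, up to errors depending only on $L$ and $D_S$.
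\end{proof}

\begin{cor}[Morse neighborhoods]\label{cor:nbhd}
Let $Y\subset\GG$ be Morse. Then there are an open set $N\supset Y$ and $E'$ with the following property: if $q\in\GG$ and $T^tq\in N$ for all $t$ in an interval $I$, then $q|_I$ is $E'$-Morse.
\end{cor}
\begin{proof}
Let $N$ consist of the lines which agree on $[-R,R]$ with some line in $Y$.
\end{proof}

We call such a set $N$ a {\em Morse neighborhood} of $Y$.

\begin{cor}\label{cor:all}
If $\GG$ is Morse, then $\rho$ is $\tm$-Anosov.
\end{cor}
\begin{proof}
Let all lines be $E$-Morse, and let $R,E'$ be as in Lemma~\ref{lem:loc}. A geodesic segment need not extend to a line. However, by compactness there is $R'\ge R$ such that every geodesic $q:[-R',R']\to\Ga$ with $q(0)=1$ agrees on $[-R,R]$ with a line. Hence every geodesic segment becomes $E'$-Morse once $R'$ steps are removed at both ends. Now apply Theorem~\ref{thm:gap}.
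\end{proof}

\subsection{Minimal non-Morse sets}

\begin{dfn}[Critical set]
A closed invariant subset $Y\subset\GG$ is {\em critical} if it is not Morse, but all its proper closed invariant subsets are.
\end{dfn}

\begin{lem}\label{lem:crit}
If $\rho$ is not $\tm$-Anosov, then a critical set exists.
\end{lem}
\begin{proof}
By Corollary~\ref{cor:all}, $\GG$ is not Morse. Consider a chain of closed invariant sets which are not Morse. If its intersection were Morse, then by compactness some member of the chain would lie in a Morse neighborhood of the intersection. Being invariant, that member would be Morse. Thus Zorn's lemma applies.
\end{proof}

\begin{prop}[Generic lines in critical sets]\label{prop:key}
The weakly Morse lines in a critical set $Y$ form a meagre subset of $Y$.
\end{prop}
\begin{proof}
Suppose that they do not. Then one of the closed sets $\{q\in Y:\de(q)\le n\}$, $n\in\mathbb N$, contains a nonempty relatively open subset $U\subset Y$.

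\smallskip
{\em Step 1: The defect is bounded on $Y$.}
The set
$$Y'=Y-\bigcup_{t\in\Z}T^tU$$
is a proper closed invariant subset of $Y$, and hence is Morse. Let $N$ be a Morse neighborhood of $Y'$, with constant $E'$. The compact set $Y-N$ is covered by finitely many of the sets $T^tU$. By \eqref{eq:shift}, there is $E_1$ such that $\de\le E_1$ on $Y-N$.

Let $q\in Y$ and $i\le0\le j$. Let $a$ be the largest $t\in[i,0]$ with $T^tq\notin N$, and put $a=i$ if there is none. Likewise, let $b$ be the smallest $t\in[0,j]$ with $T^tq\notin N$, and put $b=j$ if there is none. In all cases,
$$\de_q(i,a,j)\le E_1,\qquad\de_q(a,b,j)\le E_1 .$$
Moreover, $T^tq\in N$ for $a<t<b$, so $\de_q(a,0,b)\le E'+4D_S$. The sum of these three defects is
$$D(q_{i,a})+D(q_{a,0})+D(q_{0,b})+D(q_{b,j})-D(q_{i,j}),$$
which by the subadditivity of $D$ is at least $\de_q(i,0,j)$. Since $Y$ is invariant, we conclude that
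$$\de_q(i,k,j)\le E:=2E_1+E'+4D_S$$
for all $q\in Y$ and all $i\le k\le j$.

\smallskip
{\em Step 2: The gap grows linearly on $Y$.}
By Step 1 and Lemma~\ref{lem:prod}(c),
\begin{equation}\label{eq:super}
\gap(q_{i,j})\ge\gap(q_{i,k})+\gap(q_{k,j})-2E
\end{equation}
for $q\in Y$ and $i\le k\le j$. The set
$$Y_0=\{q\in Y:\gap(q_{i,j})\le6E+1\text{ for all }i\le j\}$$
is closed and invariant. It is a proper subset of $Y$, because $Y$ contains a weakly Morse line. So $Y_0$ is Morse, which is possible only if it is empty.

By compactness, there is $L$ such that every $q\in Y$ has $\gap(q_{i,j})>6E+1$ for some $-L\le i\le j\le L$. Two applications of \eqref{eq:super} give $\gap(q_{-L,L})\ge2E+1$. By invariance and \eqref{eq:super}, it follows that $\gap(q_{t,t+2Lr})\ge r$ for all $q\in Y$, $t\in\Z$ and $r\ge1$.

\smallskip
The two steps show that $Y$ is Morse, a contradiction.
\end{proof}

\subsection{Tangencies}

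\begin{prop}[Regularity excludes tangencies]\label{prop:tan}
If $\rho$ is regular and both halves of a line $q$ are Morse, then $q$ has antipodal ends.
\end{prop}
\begin{proof}
We cut $q$ into blocks which are straight except possibly at time $0$, and then absorb this junction into one long block.

Let both halves be $E$-Morse. Put $c=e^{-E}/4$, choose an integer $L$ with $L/E-E\ge M(c)$, and let $g_i=q_{iL,(i+1)L}$. Then $\gap(g_i)\ge M(c)$ for all $i$, and Lemma~\ref{lem:prod}(b) yields
\begin{equation}\label{eq:junction}
[g_{i-1}^-,g_i^+]\ge3c\qquad\text{for }i\ne0 .
\end{equation}
For $m,n\ge0$ let $h_{m,n}=q_{-mL,nL}=g_{-m}\cdots g_{n-1}$. By regularity and Lemma~\ref{lem:prod}(a,d), there is $m_0\ge1$ such that, whenever $m+n\ge m_0$,
\begin{equation}\label{eq:slow}
\gap(h_{m,n})\ge M(c),\qquad d(h_{m,n+2}^+,h_{m,n}^+)\le\frac c4,\qquad d(h_{m+2,n}^-,h_{m,n}^-)\le\frac c4 .
\end{equation}

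We claim that $d(h_{m,n}^+,g_{-m}^+)\le c/4$ for all pairs $(m,n)=(m_0+t,2t)$ with $t\ge0$. For $t=0$ this is Lemma~\ref{lem:straight}. If it holds for $(m,n)$, then $d(h_{m,n+2}^+,g_{-m}^+)\le c/2$ by \eqref{eq:slow}. In view of \eqref{eq:junction}, the two-term sequence $g_{-m-1},h_{m,n+2}$ is $c$-straight. Lemma~\ref{lem:straight} gives the claim for $(m+1,n+2)$.

Take $t=m_0$, and put $p=2m_0$ and $h=h_{p,p}$. We obtain $d(h^+,g_{-p}^+)\le c/4$. The symmetric argument, along the pairs $(2t,m_0+t)$, arrives at the same element $h$ and gives $d(h^-,g_{p-1}^-)\le c/4$. Consequently, the sequence
$$\dots,\ g_{-p-2},\ g_{-p-1},\ h,\ g_p,\ g_{p+1},\ \dots$$
is $c$-straight. By Lemma~\ref{lem:straight}, $\de_q(-mL,-pL,nL)\le\log(4/c)$ for all $m,n>p$. Hence $\de(q)<\infty$, and Lemma~\ref{lem:ends} applies.
\end{proof}

\section{Asymptotic conditions}\label{sec:asym}

\subsection{Equivalence of the pointwise conditions}

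\begin{proof}[Proof of Theorem~\ref{thm:main}]
The implication 4$\Rightarrow$1 follows from the definition, with $\tau_\pm=\beta(q(\pm\infty))$. Lemma~\ref{lem:exp} gives 1$\Rightarrow$2, and Lemma~\ref{lem:ends} gives 2$\Rightarrow$3. If 4 fails, then there is a critical set $Y$ by Lemma~\ref{lem:crit}. It is compact and nonempty. By Proposition~\ref{prop:key} and Baire's theorem, it contains a line which is not weakly Morse, so 3 fails.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tri}]
Let $Y$ be a critical set. If $Y$ has no isolated points, then it is a Cantor set, and Proposition~\ref{prop:key} gives case 3. Otherwise, let $q\in Y$ be isolated. By the same proposition, $q$ is not weakly Morse.

Suppose that $q$ has period $p$, and let $g=\rho(q(p))$. If $g$ were proximal, then it would have a single eigenvalue of maximal modulus $e^\lambda$ on $V$, and this eigenvalue would be simple. So $D(g^n)=n\lambda+O(1)$ and $\gap(g^n)\to\infty$, making $q$ weakly Morse. Hence we are in case 1.

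Suppose that $q$ is not periodic. Its orbit is open in $Y$, so the complement of the orbit is Morse. Let $N$ be a Morse neighborhood of this complement. The compact set $Y-N$ consists of isolated points and is therefore finite. Thus $T^tq\in N$ for all large $|t|$, and both halves of $q$ are Morse. By Lemma~\ref{lem:ends}, we are in case 2.

The last assertion is Proposition~\ref{prop:tan}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:count}]
The conditions are necessary by Theorems~\ref{thm:main} and~\ref{thm:gap}, since cyclic subgroups of hyperbolic groups are undistorted. Conversely, proximality excludes case 1 of the trichotomy, and regularity excludes case 2. Case 3 is excluded because countable subsets of a Cantor set are meagre.
\end{proof}

\subsection{Convergence along subsequences}

\begin{proof}[Proof of Theorem~\ref{thm:sub}]
Only sufficiency needs proof. Fix $\al\in\theta$. By Theorem~\ref{thm:gap}, it is enough to show that $\al(\mu(\rho(\ga)))$ grows at least linearly in $|\ga|$.

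Let $W$ be the Weyl group and $\al_0$ the dominant root in $W\al$. For some $p\ge1$ there is an irreducible real representation $V'$ of $G$ whose highest restricted weight is $p\al_0$ and has multiplicity one; see \cite{Ti} or \cite[\S3]{GGKW}. Give $V'$ a $K$-invariant inner product with orthogonal weight spaces. Let $\CC\subset V'$ be the union of the $G$-translates of the highest weight line. Since $K$ is transitive on these translates, $\CC$ is a closed cone. By the Bruhat decomposition, every nonzero vector in $\CC$ has the form
\begin{equation}\label{eq:bruhat}
u+(\text{vectors of higher weights}),\qquad u\ne0\text{ of weight }p\al',\quad\al'\in W\al .
\end{equation}
Choose an $\iota$-invariant vector $H\in\Delta$ pointing to the interior of $\tau_0$. No $\al'\in W\al$ vanishes on $H$. Otherwise $\al'$ would be an indivisible root in the subsystem generated by the simple roots outside $\theta$, and so would be conjugate to one of them, contrary to saturation.

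Let $V'(\tau_0)$ be the sum of the weight spaces whose weights are positive on $H$. It is preserved by the stabilizer of $\tau_0$, so we may define $V'(g\tau_0)=gV'(\tau_0)$. The weights in $V'(\hat\tau_0)$ are negative on $H$. Hence $V'(\tau)\cap V'(\tau')=0$ whenever $\tau$ and $\tau'$ are antipodal.

\smallskip
{\em Step 1: If $(g_n)$ flag converges to $\tau$, $v\in\CC$, and $(g_n^{-1}v)$ is bounded, then $v\in V'(\tau)$.}
Write $g_n=k_n\exp(\mu(g_n))k_n'$. We may assume that $v\neq0$ and $k_n\to k$, so that $k\tau_0=\tau$. Write $k^{-1}v$ as in \eqref{eq:bruhat}. If $\al'(H)<0$, then $-\al'$ is a root of $\uu$, and for large $n$
$$|g_n^{-1}v|\ge\tfrac12|u|\,e^{-p\al'(\mu(g_n))}\ge\tfrac12|u|\,e^{p\gap(g_n)}\to\infty .$$
Thus $\al'(H)>0$, and $k^{-1}v\in V'(\tau_0)$.

\smallskip
{\em Step 2: Uniform growth.}
For a geodesic $q$ and a nonzero $v\in\CC$, put $f_v(t)=\log|\rho(q(t))^{-1}v|$. These functions are uniformly Lipschitz. By Step 1 and our hypothesis, $f_v$ is unbounded above when $q$ is a line. Hence there is $R$ such that
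$$\max_{|s-t|\le R}f_v(s)\ge f_v(t)+1$$
for every nonzero $v\in\CC$ and every geodesic defined on $[t-R,t+R]$. Indeed, counterexamples with $R\to\infty$, normalized by $t=0$, $q(0)=1$ and $|v|=1$, would subconverge to a line and a vector with $f_v\le1$.

Let $q$ be a geodesic on $[-n,n]$. Iterating the last inequality, we see that the maximum of $f_v$ is at least $f_v(0)+\lfloor n/R\rfloor$. Also, the maximum is attained within distance $R$ of an endpoint. Therefore, with a uniform constant $C$,
\begin{equation}\label{eq:V}
f_v(0)\le\max\bigl(f_v(-n),f_v(n)\bigr)-\frac nR+C .
\end{equation}

\smallskip
{\em Step 3: The gap estimate.}
Let $u_\pm\in\CC$ be unit vectors of weights $\pm p\al$. Then $|gu_+|\,|gu_-|\ge1$ for all $g\in G$. To see this, take the Iwasawa decomposition of $g$ for a Weyl chamber in which $\al$ is dominant, and let $\exp(Z)$ be its abelian part. Then $|gu_+|=e^{p\al(Z)}$ and $|gu_-|\ge e^{-p\al(Z)}$.

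Now let $|\ga|=2n$, and let $q$ be a geodesic with $q(-n)=1$ and $q(n)=\ga$. Write $\rho(\ga)=k\exp(\mu)k'$ and $v_\pm=ku_\pm$. Then $f_{v_\pm}(-n)=0$ and $f_{v_\pm}(n)=\mp p\al(\mu)$. From \eqref{eq:V} we get
$$0\le f_{v_+}(0)+f_{v_-}(0)\le p\al(\mu)-\frac{2n}R+2C .$$
This is the required bound for elements of even length. It extends to all elements, since multiplication by a generator changes $\mu$ by a bounded amount.
\end{proof}

\subsection{Rays in hyperbolic groups}

\begin{proof}[Proof of Theorem~\ref{thm:ray}]
Condition 3 implies 1 by definition, and 2 by Theorem~\ref{thm:gap}. For the converses, let $\mathcal R$ be the compact space of geodesic rays from $1$. Assuming 1, let $\mathcal R_k$ be the set of $q\in\mathcal R$ for which there is a simplex $\tau$ with
\begin{equation}\label{eq:low}
\eps(q_{0,n}^{-1},\tau)\ge1/k\qquad\text{for all }n .
\end{equation}
Assuming 2, let $\mathcal R_k$ be the set of $q\in\mathcal R$ with $\gap(q_{0,n})\ge n/k-k$ for all $n$. In both cases the sets $\mathcal R_k$ are compact and increase to $\mathcal R$.

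We first show that $\mathcal R=\mathcal R_k$ for some $k$. Let $Z_k\subset\geo\Ga$ be the set of endpoints of rays in $\mathcal R_k$. For large $k$, finitely many translates $\ga Z_k$ cover $\geo\Ga$. This is clear if $\geo\Ga$ is finite; otherwise it follows from Baire's theorem and the minimality of the action on $\geo\Ga$. By hyperbolicity, every $q'\in\mathcal R$ then has the form $q'(n)=\ga q(n)b_n$, where $q\in\mathcal R_k$ and the elements $\ga,b_n$ lie in a fixed finite set. So all rays lie in $\mathcal R_{k'}$ for one $k'$.

In an infinite hyperbolic group, every element is uniformly close to a ray from $1$. Under condition 2, Theorem~\ref{thm:gap} now gives 3.

Under condition 1, every $q\in\mathcal R$ flag converges by Lemma~\ref{lem:exp}; call the limit $\beta(q)$. By Lemma~\ref{lem:exp}(a), a simplex satisfying \eqref{eq:low} must equal $\beta(q)$. Since $\mathcal R=\mathcal R_k$, the map $\beta$ has closed graph, and so it is continuous. The open sets $\{q:\eps(q_{0,n}^{-1},\beta(q))>2\}$ cover $\mathcal R$, and finitely many of them suffice. The shifted ray $m\mapsto q(n)^{-1}q(n+m)$ has limit $q_{0,n}^{-1}\beta(q)$. Iterating with \eqref{eq:chain}, we find that $\eps(q_{0,n}^{-1},\beta(q))$ grows exponentially. By Lemma~\ref{lem:exp}(b), condition 2 holds.
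\end{proof}

\subsection{Conicality and expansion without antipodality}

Let now $\Ga\subset G$ be an infinite regular discrete subgroup, not assumed to be finitely generated. Its limit set $\La\subset\Flagt$ is the compact invariant set of all flag limits of sequences in $\Ga$. A limit simplex $\lambda$ is {\em conical} if it is the flag limit of a sequence whose orbit points stay at bounded distance from the Weyl cone over the star of $\lambda$. The group is {\em expanding} at $\La$ if, for some Riemannian metric on $\Flagt$, every $\lambda\in\La$ admits $\ga\in\Ga$ with $\eps(\ga,\lambda)>1$.

\begin{proof}[Proof of Theorem~\ref{thm:rc}]
Anosov subgroups have conical limit sets \cite{KLP17}, and every discrete subgroup is expanding at each of its conical limit simplices \cite[\S6.1.5]{KLP14}. It remains to show that expansion implies the Anosov property.

By the compactness and invariance of $\La$, composing expanding elements produces arbitrarily large expansion factors at every point of $\La$. In particular, the choice of metric is irrelevant. Let $C_0$ be as in Lemma~\ref{lem:exp}. By compactness, there are a finite set $S\subset\Ga$ and $\eta>0$ such that every $\lambda\in\La$ admits $s\in S$ with
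$$\log\eps(s^{-1},\tau)\ge2C_0+1\qquad\text{whenever }d(\tau,\lambda)\le2\eta .$$
By regularity and Lemma~\ref{lem:prod}(e), there is a finite set $F\subset\Ga$ such that, for all $\ga\notin F$ and $s\in S$,
$$d(\ga^+,\La)\le\eta,\qquad d\bigl(\ga^+,s\cdot(s^{-1}\ga)^+\bigr)\le\eta .$$
Given $\ga\notin F$, choose $\lambda\in\La$ within distance $\eta$ of $\ga^+$, take the corresponding $s$, and put $h=s^{-1}\ga$ and $\tau=s\cdot h^+$. Then $d(\tau,\lambda)\le2\eta$. Lemma~\ref{lem:exp}(b) and \eqref{eq:chain} give
$$\gap(\ga)+C_0\ge\log\eps(\ga^{-1},\tau)\ge\log\eps(h^{-1},h^+)+\log\eps(s^{-1},\tau)\ge\gap(h)+C_0+1 .$$
Thus $\gap(s^{-1}\ga)\le\gap(\ga)-1$. Since gaps are nonnegative, we reach $F$ after at most $\gap(\ga)$ such steps. Hence $S\cup F$ generates $\Ga$, and $|\ga|\le\gap(\ga)+1$ in the associated word metric. Theorem~\ref{thm:gap} concludes the proof.
\end{proof}

Regularity cannot be omitted here: uniform lattices in higher rank have conical limit sets and are not Anosov.

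\section{Examples}\label{sec:ex}

In each of the following examples exactly one case of the trichotomy occurs. Throughout, $\tm=\sm$.

\begin{example}[Cusps]\label{ex:cusp}
Let $\rho$ embed a free group $\Ga$, equipped with a free basis, as a lattice in $PSL(2,\R)$. By Floyd \cite{F}, the orbit map extends continuously to $\geo\Ga$, and the extension identifies only the two fixed points of each parabolic subgroup. Thus all but finitely many lines have antipodal ends. So Theorem~\ref{thm:main} does not tolerate even finitely many exceptions, and proximality is needed in Corollary~\ref{cor:count}.

If $\rho'$ is a convex cocompact embedding of the same group, then $(\rho,\rho')$ is a regular representation into $PSL(2,\R)^2$. Its limit set is equivariantly homeomorphic to $\geo\Ga$, but it is not Anosov. So antipodality cannot be dropped from asymptotic embeddedness, and ``antipodal'' cannot be weakened to ``distinct'' in Theorem~\ref{thm:main}. Examples of this kind are known, compare \cite[\S10]{Ts}.
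\end{example}

\begin{example}[Tangencies]
We use a virtually abelian group with few geodesics, following an idea from \cite{BBES}. In $SL(3,\R)$, let $t$ be a cyclic permutation matrix, let $a=\exp\operatorname{diag}(1,\sqrt2,-1-\sqrt2)$, and let $\Ga\cong\Z^2\rtimes\Z/3$ be generated by $S=\{a^{\pm1},t^{\pm1}\}$. The conjugates of $a$ commute. Hence a word with $n$ letters $a^{\pm1}$ represents an element $a^ita^jta^kt^l$ with $|i|+|j|+|k|\le n$ and $|l|\le1$. A geodesic therefore contains at most three letters $t^{\pm1}$.

It follows that there are only countably many lines, and that every geodesic ray is eventually of the form $\ga a^{\pm n}$. So conditions 1 and 2 of Theorem~\ref{thm:ray} hold. The three positive roots take pairwise rationally independent values on $\log a$, so all elements of infinite order are proximal. But $\Ga$ is not hyperbolic. Thus hyperbolicity is needed in Theorem~\ref{thm:ray}, and regularity is needed in Corollary~\ref{cor:count}.
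\end{example}

\begin{example}[Laminations]
Let $\Ga\subset PSL(2,\mathbb C)$ be the fibre group of a closed hyperbolic $3$-manifold fibering over the circle. It is regular and all its nontrivial elements are proximal, but it is not convex cocompact. Here only the third case of the trichotomy occurs. In particular, it does not suffice to test the pointwise conditions on periodic lines.
\end{example}

\end{document}
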